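\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Trace Reconstruction of Erd\H{o}s-R\'enyi Random Graphs\\ from Small Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In graph trace reconstruction, an unknown $n$-vertex graph must be recovered from independent unlabeled induced subgraphs, each of which keeps every vertex with probability $p$. McGregor and Sengupta showed that $\Theta(p^{-2}\log n)$ traces are necessary and sufficient for almost all graphs when $p$ is at least about $n^{-1/6}$. We determine how far this extends. If $(2+\epsilon)\frac{\log_2 n}{n}\le p=o(1)$, then reconstruction of $G(n,\frac12)$ has a sharp threshold at $2p^{-2}\log n$ traces, the number needed just to see every pair of vertices. The factor $2$ in the condition on $p$ is optimal. For $p=\alpha\frac{\log_2 n}{n}$ with $0<\alpha<2$, the number of traces required is $n^{2+I(\alpha)+o(1)}$ for an explicit $I(\alpha)>0$, and for $p=o(\frac{\log n}{n})$ it is superpolynomial.
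\end{abstract}

\section{Introduction}
Graph trace reconstruction is the problem of recovering a graph from random induced subgraphs whose vertex labels have been erased. It was introduced by McGregor and Sengupta \cite{MS22}, as an analogue of recovering a string from random subsequences.

The model is as follows. Let $G\sim G(n,\frac12)$ have vertex set $V=[n]$. For a tuple $x=(x(1),\dots,x(k))$ of distinct vertices, let $G[x]$ be the graph on $[k]$ in which $a$ and $b$ are adjacent when $x(a)$ and $x(b)$ are adjacent in $G$. A \emph{$k$-card} is the graph $G[x]$ for a uniformly random $k$-tuple $x$, which is not revealed. Since the order of $x$ is random, a card carries the same information as the isomorphism class of the subgraph induced by a random $k$-set. A \emph{trace} with parameter $p$ is a card whose size is drawn from $\mathrm{Bin}(n,p)$. Equivalently, each vertex is kept independently with probability $p$.

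A \emph{decoder} knows $n$, receives independent cards or traces of the same graph $G$, and outputs a graph. It may be randomized, and it \emph{succeeds} if its output is isomorphic to $G$. We say that $N$ samples \emph{suffice} if some decoder given $N$ samples succeeds with high probability, that is, with probability $1-o(1)$. This is the same as asking that, for almost every graph, the decoder succeed with high probability over the samples. We say that $N$ samples are \emph{too few} if every decoder succeeds with probability $o(1)$. Throughout, $\log$ is the natural logarithm and $L=\log_2 n$.

For arbitrary graphs, exponentially many traces may be needed \cite{MS22}. Random graphs are much easier.
\begin{theorem}[McGregor and Sengupta \cite{MS22}]\label{thm:MS}
For constant $0<p<1$, the number of traces needed to reconstruct $G(n,\frac12)$ is $\Theta(p^{-2}\log n)$. The upper bound continues to hold for $p=\tilde\Omega(n^{-1/6})$.
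\end{theorem}
The same authors later treated traces with noisy edges \cite{MS24}. Their approach is to align two traces along the large subgraph that they share. This leaves open the sample complexity for smaller $p$, where alignment meets a basic obstacle. Two traces share $p^2n$ vertices on average. If $p\le n^{-1/2-\epsilon}$, then with high probability no two out of polynomially many traces share more than a constant number of vertices.

We show that this obstacle costs no additional samples. The bound of Theorem \ref{thm:MS} holds until the traces have only $2\log_2 n$ vertices, and it fails below that size.

Our starting point is the work of Gaudio and Mossel \cite{GM} on shotgun assembly from neighborhoods. They use an induced subgraph as a ``fingerprint'' of its location. Fingerprints are unique by a first moment bound, since a false match must reproduce many edges while having only a few vertices to choose. In the other direction, they rule out reconstruction by comparing the number of likely observations with the number of graphs. We adapt both arguments to samples that hardly overlap.

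\subsection{Main Results}
We begin with cards (Section \ref{sec:cards}). Let $x_1,x_2,\dots$ be the hidden tuples, and let $S_i$ be the set of entries of $x_i$. The \emph{cover time} $\tau$ is the least $N$ such that every pair of vertices lies in one of $S_1,\dots,S_N$. Before time $\tau$, some pair has had no influence on the data. Our first result says that this is the only obstruction.

\begin{theorem}\label{thm:cards}
Fix $\epsilon>0$ and let $(2+\epsilon)L\le k=o(n)$. There is a decoder which, with high probability, succeeds on the first $N$ $k$-cards for every $N\ge\tau$. For fixed $0<\theta<2$, $(2+\theta)(n/k)^2\log n$ cards suffice and $(2-\theta)(n/k)^2\log n$ cards are too few.
\end{theorem}

The proof has two steps. When working with cards, we put
\[p=k/n,\qquad N_-=\lceil 1.9\,p^{-2}\log n\rceil,\qquad N_+=\lceil 2.1\,p^{-2}\log n\rceil .\]
A \emph{configuration} $(G,x)$ consists of a graph $G$ on $V$ and $k$-tuples $x_1,\dots,x_{N_+}$. The true configuration is uniformly distributed. Two configurations $(G,x)$ and $(H,y)$ \emph{agree up to time $N$} if $G[x_i]=H[y_i]$ for all $i\le N$. Two graphs on $V$ are \emph{$\delta$-close} if, after one of them is relabeled, they differ on at most $\delta n^2$ pairs. In the next two lemmas, $k$ is as in Theorem \ref{thm:cards}.

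\begin{lemma}[Approximate Fingerprint Lemma]\label{lem:approx}
For every fixed $\delta>0$ there is a set $\mathcal A$ of configurations, of probability $1-o(1)$, with the following property. If $(G,x),(H,y)\in\mathcal A$ agree up to time $N_-$, then $G$ and $H$ are $\delta$-close.
\end{lemma}

When $k/L\to\infty$, we treat the tiny overlaps of all the cards together as one fingerprint, and apply the first moment method to the whole assembly. When $k=O(L)$ there are too many assemblies for this. We then match fingerprints between $G$ and a rival graph $H$, instead of between two cards. The first $(2+\epsilon/2)L$ vertices of a card form a fingerprint, which dictates where in $H$ the rest of the card must go. The second step removes the remaining errors.

\begin{lemma}[Correction Lemma]\label{lem:correct}
There are $\delta=\delta(\epsilon)>0$ and a set $\mathcal B$ of configurations, of probability $1-o(1)$ and with cover times in $[N_-,N_+]$, with the following property. If $(G,x),(H,y)\in\mathcal B$ agree up to the cover time of $(G,x)$, and $G$ and $H$ are $\delta$-close, then $G$ and $H$ are isomorphic.
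\end{lemma}

A counting argument shows that slightly smaller cards behave very differently.
\begin{theorem}\label{thm:cards-neg}
If $k\le 2L-3\sqrt L$, then $n^{0.9\sqrt L}$ $k$-cards are too few.
\end{theorem}

We then turn to traces (Section \ref{sec:traces}). Together with Theorem \ref{thm:MS}, the next two results give the sample complexity throughout the range in which it is polynomial.

\begin{theorem}\label{thm:traces}
Fix $\epsilon>0$ and $0<\theta<2$, and let $(2+\epsilon)L/n\le p=o(1)$. Then $(2+\theta)p^{-2}\log n$ traces suffice and $(2-\theta)p^{-2}\log n$ traces are too few.
\end{theorem}

\begin{theorem}\label{thm:traces-small}
Fix $0<\alpha\le2$ and $\theta>0$, let $p=\alpha L/n$, and let
\[I(\alpha)=\frac{2\log(2/\alpha)-2+\alpha}{\log 2}.\]
Then $n^{2+I(\alpha)+\theta}$ traces suffice and $n^{2+I(\alpha)-\theta}$ traces are too few. If $p=o(L/n)$, then $n^C$ traces are too few for every constant $C$.
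\end{theorem}
Since $I(\alpha)>0$ for $\alpha<2$, the condition $pn\ge(2+\epsilon)L$ in Theorem \ref{thm:traces} cannot be weakened to $pn\ge(2-\epsilon)L$. All of these results concern the number of samples. Our decoder is an exhaustive search.

\subsection{Related work}
The multiset of all $k$-vertex induced subgraphs is called the $k$-deck. Uniqueness of induced subgraphs was used by M\"uller \cite{Mul} and Bollob\'as \cite{Bol} to reconstruct almost all graphs from large cards. Farhadian \cite{Far} used a unique subgraph as an anchor to show that the $3L$-deck determines almost every graph. Demidovich, Panichkin and Zhukovskii \cite{DPZ} improved this to $2L+11$, and showed that $k\le2\sqrt L$ is not enough. Their positive results use many cards through one common anchor, which a random sample of polynomial size does not contain when the cards are this small. Our fingerprints in Section \ref{sec:approx} are anchors of the same kind. Naming vertices by their neighbors in a small set goes back to Babai, Erd\H{o}s and Selkow \cite{BES}. Gandikota, Grootveld and Yang \cite{GGY} recently studied the recovery of degree sequences from traces.

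For shotgun assembly from $1$-neighborhoods, Huang and Tikhomirov \cite{HT} went beyond the range of \cite{GM} by comparing all neighborhoods at once. Our progression from a map on pairs, to an approximate isomorphism, to an exact one is similar in outline to theirs. We also use the method of Kleitman and Winston \cite{KW} for counting independent sets, and the orthogonal expansion of subgraph counts (see Janson \cite{Jan}). We prove what we need of both.

\subsection{Preliminaries}
We write $G(u,v)\in\{0,1\}$, or $G(e)$ for $e=uv$, for the entries of the adjacency matrix. The \emph{row} of $v$ is the vector $G(v,\cdot)\in\{0,1\}^V$. We always take $n$ to be large.

\begin{lemma}[Chernoff and Hoeffding bounds \cite{Hoe}]\label{lem:tail}
If $X$ is binomial with mean $\mu$, then $e^{-\mu}(e\mu/t)^t$ is an upper bound on $\PP(X\ge t)$ for $t\ge\mu$, and on $\PP(X\le t)$ for $0<t\le\mu$. If $S$ is a uniformly random $s$-subset of a finite set, and $Z$ is a subset of density $z$, then $\PP(|S\cap Z|\le(z-t)s)\le e^{-2t^2s}$ for $t\ge0$.
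\end{lemma}

\begin{lemma}\label{lem:coupon}
Let $p=o(1)$ and $pn\to\infty$, and fix $0<\theta<2$. Consider either cards of size $pn$ or traces with parameter $p$. With high probability, $(2+\theta)p^{-2}\log n$ samples cover every pair and $(2-\theta)p^{-2}\log n$ samples do not. The latter number of samples is too few.
\end{lemma}
\begin{proof}
A sample contains a given pair with probability $q=(1+o(1))p^2$. For $N=(2\pm\theta)p^{-2}\log n$, the number $Y$ of uncovered pairs has mean $\binom n2(1-q)^N=n^{\mp\theta+o(1)}$. This gives the first claim. Now take the smaller $N$. Two disjoint pairs are both uncovered with probability at most $(1-q)^{2N}$. Two pairs sharing a vertex are both uncovered with probability at most $(1-2q+pq)^N=n^{o(1)}(1-q)^{2N}$. Hence $\operatorname{Var}Y\le\EE Y+n^{-1+o(1)}(\EE Y)^2$, and $Y\to\infty$ in probability. Given the hidden tuples and the status of the covered pairs, the number of edges of $G$ takes any given value with probability $O(Y^{-1/2})$. So every decoder succeeds with probability $o(1)$.
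\end{proof}

For $U\subseteq V$ and an injection $\phi:U\to V$, a \emph{mismatch} of $\phi$ is a pair $e\subseteq U$ with $G(e)\ne G(\phi(e))$.

\begin{lemma}\label{lem:indep}
Fix an injection $\phi:U\to V$. Among the pairs $e\subseteq U$ with $\phi(e)\ne e$ one can select at least half, including all those with $\phi(e)\not\subseteq U$, so that the selected pairs are mismatches independently, each with probability $\frac12$.
\end{lemma}
\begin{proof}
The arcs $e\to\phi(e)$ form disjoint directed paths and cycles. Each cycle has length at least two and consists of pairs inside $U$. Discard one arc from each cycle. The remaining arcs form a forest, so the sums $G(e)+G(\phi(e))\bmod 2$ along them are independent and uniform.
\end{proof}

\section{Reconstruction from cards}\label{sec:cards}
\subsection{Uniqueness of fingerprints}
Call $G$ \emph{balanced} if any two rows differ in between $n/2-n^{2/3}$ and $n/2+n^{2/3}$ positions. By Lemma \ref{lem:tail}, $G$ is balanced with high probability. Call a $k$-set $S$ \emph{regular} if, for all $v\in S$ and $w\in V\setminus\{v\}$, the rows of $v$ and $w$ differ in at least $k/100$ positions of $S$.

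\begin{lemma}\label{lem:rigid}
For each $\epsilon>0$ there is $c>0$ such that the following hold for $(2+\epsilon)L\le k=o(n)$.
\begin{enumerate}
\item[(a)] Fix a balanced graph. A uniformly random $k$-set is irregular with probability at most $n^{-1/4}$, even if it is conditioned to contain one or two given vertices.
\item[(b)] Fix a $k$-set $S$. With probability $1-e^{-\Omega(k^2)}$ over $G$, either $S$ is irregular or, for all $j$, every injection $S\to V$ that moves $j$ vertices has at least $cjk$ mismatches.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Conditioned also on $v\in S$, the rows of $v$ and $w$ differ in fewer than $k/100$ positions of $S$ with probability at most $\exp(-2(0.49-o(1))^2k)\le e^{-0.47k}$. Since $n\le2^{k/2}\le e^{0.35k}$, a union bound gives $kne^{-0.47k}\le e^{-0.1k}\le n^{-1/4}$.

(b) Let $\phi$ move $j$ vertices. Suppose first that $j\le k/200$ and $S$ is regular. For each moved $v$, the rows of $v$ and $\phi(v)$ differ at $k/200$ or more fixed points of $\phi$. This gives at least $jk/200$ mismatches.

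Now let $j>k/200$, and let $j_1$ be the number of vertices that $\phi$ sends outside $S$. At least $j(k-1)/2$ pairs contain a moved vertex, and at most $j/2$ of them are mapped to themselves. So Lemma \ref{lem:indep} selects $R$ pairs, where
\[R\ge\max\{j(k-2)/4,\ j_1(k-1)/2\}.\]
In particular, $n^{j_1}\le2^{2LR/(k-1)}\le2^{R/(1+\epsilon/3)}$. Let $H_2$ be the binary entropy function, and choose small constants $a,\kappa>0$ with $1-H_2(a)\ge(1+\epsilon/3)^{-1}+\kappa$. The probability that $\phi$ has fewer than $aR$ mismatches is at most
\[2^{-(1-H_2(a))R}\le n^{-j_1}2^{-\kappa R}\le n^{-j_1}2^{-\kappa k(k-2)/800}.\]
There are at most $(k+1)^kn^{j_1}$ injections with a given $j_1$, so the sum over $\phi$ is $e^{-\Omega(k^2)}$. Take $c=\min\{1/200,a/5\}$.
\end{proof}

\subsection{Approximate reconstruction}\label{sec:approx}
When $G[x_i]=H[y_i]$, we write $S_i'$ for the set of entries of $y_i$, and $\phi_i:S_i\to S_i'$ for the bijection $x_i(a)\mapsto y_i(a)$. Thus
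\begin{equation}\label{eq:iso}
G(e)=H(\phi_i(e))\qquad\text{for every pair }e\subseteq S_i.
\end{equation}
Lemma \ref{lem:approx} asserts that the largest probability of a set $\mathcal A$ with the stated property tends to $1$. By passing to subsequences, it is enough to prove this when $k/L\to\infty$ and when $k/L$ is bounded. In both cases we assume $\delta<1$ and put $\zeta=\delta/10$.

\begin{proof}[Proof of Lemma \ref{lem:approx} for $k/L\to\infty$]
Let $\lambda=\min\{\sqrt{k/L},\sqrt{\log n}\}$, so that $\lambda\to\infty$. We use only the first $M=\lceil\lambda p^{-2}\rceil\le N_-$ cards, and all indices in this proof are at most $M$. Given tuples $x_i$ and $y_i$, define $\phi_i$ as above. Call a pair $e$ \emph{merged} if $\phi_i(e)=\phi_{i'}(e')$ for some $i,i'$ and $e'\ne e$ with $e\subseteq S_i$ and $e'\subseteq S_{i'}$. Let $\mathcal A$ consist of the configurations $(G,x)$ with the following properties.
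\begin{enumerate}
\item[(A1)] At most $\zeta^2n^2/10$ pairs lie in no $S_i$. At most $\zeta n$ vertices lie in fewer than $Mp/2$ of the $S_i$.
\item[(A2)] Any $Mp/20$ or more of the $S_i$ together cover all but at most $\zeta n$ vertices.
\item[(A3)] For every $(H,y)$ that agrees with $(G,x)$ up to time $M$, at most $\zeta^2n^2/10$ pairs are merged.
\end{enumerate}
A given pair or vertex is exceptional in (A1) with probability $o(1)$, so (A1) holds with high probability by Markov's inequality. With $t=\lceil Mp/20\rceil$, (A2) fails with probability at most $M^t2^ne^{-\zeta kt}$. This is $o(1)$, since $\log M=o(k)$ and $kt\ge\lambda n/20$.

For (A3), fix $x$ and $y$, and join two pairs if they are merged with each other. If a graph $H$ satisfying \eqref{eq:iso} exists, then $G$ is constant on each component of this auxiliary graph. When there are $s$ merged pairs, this has probability at most $2^{-s/2}$. The number of choices of $y_1,\dots,y_M$ is at most
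\[n^{kM}=2^{O(\lambda n^2L/k)}=2^{o(n^2)},\]
so (A3) holds with high probability.

Now let $(G,x),(H,y)\in\mathcal A$ agree up to time $M$. Call a pair $e$ \emph{clean} if it lies in some $S_i$, is not merged, and has the same image $\sigma(e)=\phi_i(e)$ for all $i$ with $e\subseteq S_i$. The map $\sigma$ is injective, and $G(e)=H(\sigma(e))$. If a pair has two different images, then these images are merged when the roles of the two configurations are exchanged. Distinct unmerged pairs have no image in common. Hence (A1), together with (A3) for both configurations, shows that at most $3\zeta^2n^2/10$ pairs are not clean.

Call a vertex \emph{good} if it lies in at least $Mp/2$ of the $S_i$ and in at most $\zeta n$ pairs that are not clean. At most $2\zeta n$ vertices are not good. Fix a good vertex $u$, and give each $S_i$ containing $u$ the color $\phi_i(u)$. If $uw$ is clean and lies in $S_i$, then the color of $S_i$ belongs to $\sigma(uw)$.

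We claim that some color is used at least $Mp/20$ times. Otherwise we can greedily form three disjoint groups of colors, each group being used at least $Mp/20$ times. By (A2), there is a vertex $w$ such that $uw$ is clean and $w$ is covered by a set from each group. Then the pair $\sigma(uw)$ contains three different colors, which is absurd. Let $\pi(u)$ be a color as in the claim. By (A2) again,
\begin{equation}\label{eq:star}
uw\text{ is clean and }\pi(u)\in\sigma(uw)\quad\text{for all but at most }2\zeta n\text{ vertices }w\ne u.
\end{equation}
The map $\pi$ is injective on good vertices. Indeed, if $\pi(u)=\pi(u')$ with $u\ne u'$, then \eqref{eq:star} and the injectivity of $\sigma$ give $2(n-1-2\zeta n)-1>n$ distinct pairs through one vertex. Extend $\pi$ to a permutation of $V$. By \eqref{eq:star}, we have $\sigma(uw)=\pi(u)\pi(w)$, and therefore $G(u,w)=H(\pi(u),\pi(w))$, for all but at most $4\zeta n^2\le\delta n^2$ pairs.
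\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:approx} for $k=O(L)$]
Put $N=N_-$, $m=\lceil(2+\epsilon/2)L\rceil$ and $r=k-m$. Then $r=\Theta(L)$ and $rN=\Theta(n^2)$. The first $m$ entries of a $k$-tuple form its \emph{head}, and the other $r$ form its \emph{tail}. An $m$-tuple $z$ is a \emph{fingerprint} in $G$ if no other tuple $z'$ has $G[z']=G[z]$, and the vertices outside $z$ have pairwise distinct neighborhoods in $z$. A random $m$-tuple is a fingerprint with high probability. The first requirement follows from Lemma \ref{lem:rigid}, applied with $m$ and $\epsilon/2$, and the second fails with probability at most $n^22^{-m}$.

Let $\xi=L^{-1/2}$, and let $\beta>0$ be a small constant to be chosen. Given graphs $G$ and $H$ on $V$, a \emph{patch} is an injection $P:U\to V$ with $|U|\ge\beta n$ such that $G(e)\ne H(P(e))$ for at most $\xi n^2$ pairs $e\subseteq U$. We regard a patch as a subset of $V\times V$. For each $(G,H)$, fix a maximal family of pairwise disjoint patches, possibly empty, and let $\Pi=\Pi(G,H)$ be its union.

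Say that a $k$-tuple $x$ is \emph{stray for $H$} if there is a tuple $y$ with $H[y]=G[x]$ such that the heads of $x$ and $y$ are fingerprints in $G$ and $H$ respectively, and $(x(a),y(a))\notin\Pi$ for at least $\zeta r$ tail positions $a$. We claim that, for all $G$ and $H$,
\begin{equation}\label{eq:stray}
\PP(\text{a uniformly random $k$-tuple is stray for }H)\le2\,(4\beta^{\zeta/2})^r.
\end{equation}

To prove this, fix the head $z$ of a stray tuple $x$. It determines the head $z'$ of $y$, because $z'$ is the only tuple with $H[z']=G[z]$. Matching vertices by their neighborhoods in $z$ and $z'$ defines a partial injection $f$, depending only on $z$, such that $y(a)=f(x(a))$ at each tail position. Let $U_0$ be the set of $u$ in the domain of $f$ with $(u,f(u))\notin\Pi$. Let $\Gamma$ be the graph on $U_0$ whose edges are the pairs $e$ with $G(e)\ne H(f(e))$. The tail of $x$ contains an independent set of $\Gamma$ of size $t=\lceil\zeta r\rceil$. By maximality, no restriction of $f$ to a subset of $U_0$ is a patch. So every $U\subseteq U_0$ with $|U|\ge\beta n$ spans more than $\xi n^2$ edges of $\Gamma$, and contains a vertex with more than $\xi n$ neighbors in $U$.

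We count independent sets $Q$ as in \cite{KW}. Start with $U=U_0$ and $Q_0=\emptyset$. While $|U|\ge\beta n$, take the first vertex $u$ of maximum degree in $\Gamma[U]$ and delete it from $U$. If $u\in Q$, also add $u$ to $Q_0$ and delete its neighbors from $U$. At the end, $|Q_0|\le1/\xi\le t/2$ and $Q\setminus Q_0\subseteq U$. The final set $U$ has fewer than $\beta n$ elements and is determined by $Q_0$. Hence there are at most $2^tn^t\beta^{t/2}$ ordered independent sets of size $t$. The number of stray tuples is therefore at most
\[n^m\cdot2^r\cdot n^{r-t}\cdot2^tn^t\beta^{t/2}\le n^k(4\beta^{\zeta/2})^r.\]
There are at least $n^k/2$ tuples in all, which proves \eqref{eq:stray}.

Let $\mu=Nr(r-1)/(n(n-1))$, which tends to infinity. Let $\mathcal A$ consist of the configurations with the following properties, where only $x_1,\dots,x_N$ are considered.
\begin{enumerate}
\item[(A4)] At most $\zeta N$ heads fail to be fingerprints. At most $\zeta n^2$ pairs lie in fewer than $\mu/2$ tails.
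\item[(A5)] For every graph $H$ on $V$, at most $\zeta N$ of the tuples are stray for $H$.
\item[(A6)] Every injection $U\to V$ with $|U|\ge\sqrt n$ and no fixed point has at least $|U|^2/20$ mismatches.
\end{enumerate}
Property (A4) holds with high probability by Markov's inequality. Given $G$, the tuples are independent, so by \eqref{eq:stray} property (A5) fails with probability at most
\[2^{\binom n2}\,2^N\bigl(2(4\beta^{\zeta/2})^r\bigr)^{\zeta N}.\]
Since $rN=\Theta(n^2)$, we can fix $\beta$ so that this is $o(1)$. For (A6), there are at most $n^{2s}$ injections with $|U|=s$. For each one without a fixed point, Lemma \ref{lem:indep} selects at least $s(s-2)/4$ pairs, so it has too few mismatches with probability $e^{-\Omega(s^2)}$. Thus $\PP(\mathcal A)=1-o(1)$.

Let $(G,x),(H,y)\in\mathcal A$ agree up to time $N$. We first show that $\Pi$ is nearly a partial bijection. Let $P,P'$ be two patches of the family, and let $U$ be the intersection of their domains. The injection $P'\circ P^{-1}$ on $P(U)$ has no fixed point, and has at most $2\xi n^2$ mismatches in $H$. By (A6) for $H$, $|U|=o(n)$. In the same way, (A6) for $G$ shows that the ranges of $P$ and $P'$ meet in $o(n)$ vertices. The family has fewer than $\lceil2/\beta\rceil$ members, since the domains of that many would cover $2n-o(n)$ vertices. Deleting $o(n)$ elements therefore turns $\Pi$ into a partial injection. So there are a permutation $\pi$ and a set $V_0$ of $o(n)$ vertices such that $(u,w)\in\Pi$ and $u\notin V_0$ imply $w=\pi(u)$.

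By (A4) and (A5), for all but $3\zeta N$ indices $i$, both heads are fingerprints and $x_i$ is not stray for $H$. So there are at most $4\zeta rN$ tail positions $(i,a)$ with $(x_i(a),y_i(a))\notin\Pi$. Consider a pair $e$ disjoint from $V_0$ with $G(e)\ne H(\pi(e))$. By \eqref{eq:iso}, each occurrence of $e$ in a tail uses one of these positions. By (A4), the number of such pairs is at most
\[\zeta n^2+\frac{4\zeta rN(r-1)}{\mu/2}\le9\zeta n^2.\]
Only $o(n^2)$ pairs meet $V_0$, so $G$ and $H$ are $\delta$-close.
\end{proof}

\subsection{Exact reconstruction}
Let $c$ be the constant of Lemma \ref{lem:rigid}, and put
\[\gamma=\min\{1/400,\ c/12\},\qquad\eta=e^{-4/\gamma},\qquad d=2p^{-1}\log n.\]
Note that $kd=2n\log n$. Call a pair \emph{thin} if it lies in fewer than $\frac1{100}\log n$ regular sets $S_i$ with $i\le N_-$. A $k$-set $S$ is \emph{misleading} for a vector $h\in\{0,1\}^V$ if it contains a vertex whose row differs from $h$ in at least $\eta n$ positions overall, but in at most $\eta k/2$ positions of $S$. Let $\mathcal B$ consist of the configurations in which $G$ is balanced and the following hold. Indices run up to $N_+$ unless stated otherwise.
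\begin{enumerate}
\item[(B1)] Each vertex lies in at most $1.1d$ of the $S_i$, and in at least $0.9d$ regular $S_i$ with $i\le N_-$. Each pair lies in at most $12\log n$ of the $S_i$.
\item[(B2)] We have $N_-\le\tau\le N_+$, and each pair lies in a regular $S_i$ with $i\le\tau$. No two thin pairs share a vertex.
\item[(B3)] If $S_i$ is regular, then every injection $S_i\to V$ moving $j$ vertices has at least $cjk$ mismatches.
\item[(B4)] For all $u\in V$, $A\subseteq V\setminus\{u\}$ with $|A|\le\eta n$, and $J\subseteq\{i:u\in S_i\}$,
\[\sum_{i\in J}|S_i\cap A|\le\gamma\bigl(|A|\log n+k|J|\bigr).\]
\item[(B5)] For every $h\in\{0,1\}^V$, at most $d/100$ of the $S_i$ are misleading for $h$.
\end{enumerate}

\begin{lemma}\label{lem:typical}
$\PP(\mathcal B)=1-o(1)$.
\end{lemma}
\begin{proof}
Property (B3) follows from Lemma \ref{lem:rigid}(b) and a union bound. For the other properties, fix a balanced graph $G$, so that the $S_i$ are independent.

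By Lemma \ref{lem:rigid}(a), the three counts in (B1) are binomial with means $(1.05+o(1))d$, $(0.95+o(1))d$ and $(2.1+o(1))\log n$. Since $d/\log n\to\infty$, Lemma \ref{lem:tail} and a union bound give (B1).

The bounds on $\tau$ follow from Lemma \ref{lem:coupon}. Given these bounds, a pair lying in no regular $S_i$ with $i\le\tau$ must lie in an irregular $S_i$, and in no regular $S_i$ with $i\le N_-$. For a given pair, this has probability at most
\[N_+p^2n^{-1/4}\bigl(1-(1-o(1))p^2\bigr)^{N_--1}=n^{-2.15+o(1)}.\]
For distinct $u,v,w$, the number of regular $S_i$ with $i\le N_-$ that contain $uv$ or $uw$ is binomial with mean $(3.8+o(1))\log n$. It is below $\frac1{50}\log n$ with probability at most $n^{-3.6}$. Union bounds over pairs and triples give (B2).

For (B4), fix $u$ and condition on the set of indices $i$ with $u\in S_i$. We may assume that there are at most $1.1d$ of them. Let $|A|=a\ge1$ and $|J|=j\ge1$, and put
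\[t=\gamma(a\log n+kj)\ge\gamma(a+j)\log n,\qquad\nu=\min\{a/n,\ 2j/d\}\le\eta.\]
Any $s$ specified incidences between $A$ and the sets indexed by $J$ all occur with probability at most $p^s$. Since $\eta\le(\gamma/e)^2$, the probability of at least $t$ incidences is at most
\[(eajp/t)^t\le(e\nu/\gamma)^t\le\nu^{t/2}.\]
There are at most $(en/a)^a(1.1ed/j)^j\le\nu^{-2(a+j)}$ choices of $A$ and $J$. The product of these two bounds is at most $\eta^{\gamma(a+j)(\log n)/4}=n^{-(a+j)}$. Summing over $a$, $j$ and $u$ gives $O(1/n)$.

For (B5), fix $h$, and regard $h$ and the rows as $\pm1$ vectors. Suppose that $s$ rows each differ from $h$ in fewer than $0.49n$ positions. Their sum has inner product at least $0.02ns$ with $h$, and has squared norm at most $sn+2s^2n^{2/3}$. The Cauchy--Schwarz inequality gives $s=O(1)$. Treating these rows separately from the others, Lemma \ref{lem:tail} shows that a random $k$-set is misleading for $h$ with probability at most
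\[p\bigl(ne^{-0.47k}+O(1)\,e^{-\eta^2k/3}\bigr)=pe^{-\Omega(k)}.\]
The expected number of misleading sets is thus $de^{-\Omega(k)}$. So there are more than $d/100$ of them with probability $e^{-\Omega(kd)}=e^{-\Omega(n\log n)}$. A union bound over the $2^n$ vectors $h$ gives (B5).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:correct}]
Implied constants in this proof depend only on $\epsilon$. Let $\tau$ be the cover time of $(G,x)$. Let $\mathcal I$ be the set of $i\le\tau$ such that $S_i$ is regular in $G$ or $S_i'$ is regular in $H$. Relabeling the vertices of $(H,y)$ affects neither $\mathcal I$ nor membership in $\mathcal B$. For a given labeling, let $j_i$ be the number of vertices moved by $\phi_i$, and let $D$ be the set of pairs on which $G$ and $H$ differ. Put
\[b=\sum_{i\in\mathcal I}j_i,\qquad W=\sum_{i\in\mathcal I}\#\{e\in D:e\subseteq S_i\},\qquad W'=\sum_{i\in\mathcal I}\#\{e\in D:e\subseteq S_i'\}.\]
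By \eqref{eq:iso}, every pair of $D$ inside $S_i$ contains a vertex moved by $\phi_i$. Likewise, every pair of $D$ inside $S_i'$ contains a vertex moved by $\phi_i^{-1}$. Also by \eqref{eq:iso}, if $e$ is a mismatch of $\phi_i$ in $G$, then $\phi_i(e)\in D$, and the same holds for mismatches of $\phi_i^{-1}$ in $H$. Using (B3) in a configuration where the $i$th set is regular, we obtain
\begin{equation}\label{eq:W}
W\le kb\qquad\text{and}\qquad ckb\le W+W'.
\end{equation}

For a labeling with $|D|\le\delta n^2$, \eqref{eq:W} and (B1) give $kb=O(\delta n^2\log n)$. From now on, use a labeling that minimizes $b$, so that this bound still holds. There are at most $n/2$ thin pairs, and every other pair of $D$ contributes at least $\frac1{100}\log n$ to $W$. Hence $|D|=O(\delta n^2)$. Let $X$ be the set of vertices lying in at least $\eta n$ pairs of $D$. Then $|X|=O(\delta n)$. We will bound $b$ in terms of $|X|$, and then show that $X$ is empty.

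Thin pairs contribute at most $b$ to $W$, by (B2). Pairs meeting $X$ contribute at most $12|X|n\log n$, by (B1). Let $D_0$ be the set of remaining pairs of $D$, and let $W_0\ge\frac1{100}|D_0|\log n$ be their contribution. For each vertex $u$, apply (B4) with $A=\{w:uw\in D_0\}$ and $J=\{i\in\mathcal I:u\in S_i,\ \phi_i(u)\ne u\}$. Summing over $u$ gives
\[W_0\le\gamma\bigl(2|D_0|\log n+kb\bigr)\le200\gamma W_0+\gamma kb,\]
so $W_0\le2\gamma kb$. It follows that $W\le3\gamma kb+12|X|n\log n$. The same argument in $(H,y)$ gives the same bound for $W'$. Since $6\gamma\le c/2$ and $kd=2n\log n$, \eqref{eq:W} yields
\begin{equation}\label{eq:b}
b\le24|X|d/c.
\end{equation}

Suppose that $X\ne\emptyset$. Call $i\in\mathcal I$ \emph{displaced} if $j_i>\eta k/2$. By \eqref{eq:b}, there are $O(|X|d/k)$ displaced indices. By (B1), $\sum_i|S_i\cap X|^2\le1.1|X|d+12|X|^2\log n$. The Cauchy--Schwarz inequality now gives
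\[\sum_{i\text{ displaced}}|S_i\cap X|\le|X|d\cdot O\Bigl(\sqrt{1/k+|X|/n}\Bigr)\le\frac{|X|d}{100},\]
provided $\delta$ is small enough in terms of $\epsilon$. So some $v\in X$ lies in $S_i$ for at most $d/100$ displaced indices $i$. By (B1), it lies in $S_i$ for at least $0.89d$ other indices $i\in\mathcal I$.

Let $h$ be the row of $v$ in $G$. For each of these other indices, the row of $\phi_i(v)$ in $H$ agrees with $h$ at every fixed point of $\phi_i$, and so differs from $h$ in at most $\eta k/2$ positions of $S_i'$. By (B5) for $(H,y)$, for at least $0.88d$ of the indices, that row differs from $h$ in fewer than $\eta n$ positions overall. Since $H$ is balanced, only one vertex $w$ can have such a row, and $w\ne v$ because $v\in X$. Thus $\phi_i(v)=w$ for at least $0.88d$ indices in $\mathcal I$. By (B1) for the two configurations, at most $0.22d$ indices have $\phi_i(v)=v$, and at most $0.22d$ have $\phi_i(w)=w$. Exchanging the labels $v$ and $w$ in $(H,y)$ therefore lowers $b$, contrary to the choice of labeling.

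We conclude that $X=\emptyset$. Then $b=0$ by \eqref{eq:b}, and $W=0$ by \eqref{eq:W}. By (B2), every pair lies in some $S_i$ with $i\in\mathcal I$, so $D=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cards}]
Take $\delta$ and $\mathcal B$ from Lemma \ref{lem:correct}, and then $\mathcal A$ from Lemma \ref{lem:approx}. Given $N$ cards, the decoder searches for $(H,y)\in\mathcal A\cap\mathcal B$ whose first $\min\{N,N_+\}$ cards are the observed ones, and outputs $H$. With high probability the true configuration lies in $\mathcal A\cap\mathcal B$, and then the search finds a candidate. If $N\ge\tau$, every candidate agrees with the true configuration up to time $\tau\ge N_-$. By Lemma \ref{lem:approx}, $H$ is $\delta$-close to $G$, and by Lemma \ref{lem:correct} it is isomorphic to $G$. The remaining statements follow from Lemma \ref{lem:coupon}.
\end{proof}

\begin{remark}
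A card consists of $\binom k2$ bits, and naming its position in $G$ takes about $kL$ bits. The two quantities cross at $k\approx2L$. Above this size, a typical card occurs only once in $G$. Below it, the next lemma shows that polynomially many cards reveal essentially nothing beyond the counts of very small subgraphs.
\end{remark}

\subsection{Cards below the threshold}
Let $s_0=2L-3\sqrt L$. Theorem \ref{thm:cards-neg} is a special case of the following lemma, which allows cards of different sizes.

\begin{lemma}\label{lem:count}
Suppose a decoder receives $N\le n^{0.9\sqrt L}$ independent cards of prescribed sizes $s_1,\dots,s_N$, where $\sum_{i:s_i>s_0}s_i^2\le n^2/2$. Then it succeeds with probability $o(1)$, uniformly over the sizes and the decoder.
\end{lemma}
\begin{proof}
Let $j=\lfloor1.9\sqrt L\rfloor$, and let $\mathcal D(G)$ be the distribution of a $j$-card of $G$. It is specified by $2^{\binom j2}\le n^{1.81}$ integers between $0$ and $n^j$, so it takes $2^{o(n^2)}$ values. We first show that a card of size $s\le s_0$ can be simulated from $\mathcal D(G)$.

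For graphs $F$ and $T$ on $[s]$, put $\chi_F(T)=(-1)^{|E(F)\cap E(T)|}$, and let $v(F)$ be the number of non-isolated vertices of $F$. Let $t_F(G)$ be the average of $\chi_F(G[x])$ over all $s$-tuples $x$. By Fourier inversion, an $s$-card has distribution
\[P_G(T)=2^{-\binom s2}\sum_Ft_F(G)\chi_F(T).\]
Let $\tilde P_G$ be the same expression restricted to the terms with $v(F)\le j$. It depends only on $\mathcal D(G)$. Let $Q_G$ be a probability distribution nearest to $\tilde P_G$ in $\ell_1$, chosen by a fixed rule. By the triangle inequality, the Cauchy--Schwarz inequality and Parseval's identity,
\[d_{\mathrm{TV}}(P_G,Q_G)\le\|P_G-\tilde P_G\|_1\le\Bigl(\sum_{v(F)>j}t_F(G)^2\Bigr)^{1/2}.\]
Now $\EE\,t_F(G)^2$ is the probability that two independent random tuples map $E(F)$ to the same set of pairs. This is at most $1/\binom n{v(F)}$. Hence
\[\EE\sum_{v(F)>j}t_F(G)^2\le\sum_{j<v\le s}\frac{\binom sv}{\binom nv}2^{\binom v2}\le\sum_{j<v\le s_0}2^{v(\log_2(2L)+v/2-L)}.\]
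The last exponent is convex in $v$. It equals $-(1.9-o(1))L^{3/2}$ at $v=j$, and $-(3-o(1))L^{3/2}$ at $v=s_0$. Therefore $\EE\,d_{\mathrm{TV}}(P_G,Q_G)\le n^{-(0.95-o(1))\sqrt L}$.

Replacing every card of size at most $s_0$ by a sample from the corresponding $Q_G$ thus changes the success probability by $o(1)$. After this replacement, the output is a function of $\mathcal D(G)$, the larger cards, and randomness independent of $G$. The larger cards take at most $2^{n^2/4}$ values. So for each value of the randomness there are at most $2^{n^2/4+o(n^2)}$ outputs, each isomorphic to at most $n!$ graphs on $V$. The success probability is then at most $2^{n^2/4+o(n^2)}\,n!\,2^{-\binom n2}=o(1)$.
\end{proof}

\section{Reconstruction from traces}\label{sec:traces}
The sizes of the traces are independent of $G$. Conditioned on their sizes, the traces are independent cards.

\begin{proof}[Proof of Theorem \ref{thm:traces}]
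The negative statement is part of Lemma \ref{lem:coupon}. For the positive one, choose a constant $\rho>0$ with $(1-\rho)(2+\epsilon)>2$ and $(1-\rho)^2(2+\theta)>2$, and let $k=\lceil(1-\rho)pn\rceil$. A trace has at least $k$ vertices with probability $1-o(1)$, and in that case its first $k$ vertices form a $k$-card. With high probability, $(2+\theta)p^{-2}\log n$ traces therefore supply at least $(2+\theta')(n/k)^2\log n$ independent $k$-cards, for a constant $\theta'>0$. These suffice by Theorem \ref{thm:cards}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:traces-small}]
Let $s\sim\mathrm{Bin}(n,p)$, which has mean $\alpha L$. For a constant $a>2$ and $k=\lceil aL\rceil$, Stirling's formula gives
\[\PP(s=k)=\exp\bigl(-L\,(a\log(a/\alpha)-a+\alpha+o(1))\bigr).\]
This is at least $n^{-I(\alpha)-\theta/2}$ if $a$ is close enough to $2$. With high probability, $n^{2+I(\alpha)+\theta}$ traces then include at least $n^2$ of size exactly $k$, and these suffice by Theorem \ref{thm:cards}.

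For the lower bound, we have $\PP(s>s_0)\le n^{-I(\alpha)+o(1)}$. This follows from Lemma \ref{lem:tail} if $\alpha<2$, and is trivial if $\alpha=2$. Since also $\PP(s>L^2)=n^{-\omega(1)}$,
\[\EE\bigl[s^2\mathbf 1\{s>s_0\}\bigr]\le n^{-I(\alpha)+o(1)}.\]
By Markov's inequality, the sizes of $n^{2+I(\alpha)-\theta}$ traces satisfy the hypothesis of Lemma \ref{lem:count} with high probability. So this many traces are too few.

Finally, a trace with a smaller parameter can be produced from one with a larger parameter by deleting vertices independently. If $p=o(L/n)$, the lower bound therefore applies for every fixed $\alpha>0$. Since $I(\alpha)\to\infty$ as $\alpha\to0$, the last statement follows.
\end{proof}

\section{Conclusion and Open Problems}
For samples with at least $(2+\epsilon)\log_2n$ and at most $o(n)$ vertices, erasing the labels does not delay the reconstruction of a random graph, even though two samples may barely overlap. Below $2\log_2n$ vertices, the number of samples required rises sharply. Several questions remain.
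\begin{enumerate}
\item Is there a polynomial or quasi-polynomial time decoder when $p\le n^{-1/2-\epsilon}$, where pairs of traces cannot be aligned?
\item How many cards are needed in the window $k=(2+o(1))\log_2n$ left between Theorems \ref{thm:cards} and \ref{thm:cards-neg}?
\item What are the corresponding thresholds for the noisy traces of \cite{MS24}, and for sparse Erd\H{o}s-R\'enyi graphs?
\end{enumerate}

\end{document}
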